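\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pr}[2]{\langle #1,\al_{#2}^\vee\rangle}

\title{Populations and the Weyl group: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukhin and Varchenko proved that, for a simple Lie algebra and a strongly
non-integral weight, the Weyl group acts freely and transitively on a
population of solutions of the trigonometric Gaudin Bethe Ansatz equation.
We give a short proof which treats all types at once. It needs a comparison
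of coefficients, a $2\times2$ determinant and a count of degrees.

The same proof gives the Weyl group action for all Kac--Moody algebras and
for the quasi-periodic Gaudin and XXX models. By a separate argument we show
that, for a strongly non-integral weight, every solution of the trigonometric
equation originates a population.
\end{abstract}

\maketitle

\section{Introduction}

Eigenvectors of the trigonometric Gaudin Hamiltonians are built from solutions
of a system of algebraic equations, the Bethe Ansatz equation. The system
depends on a Lie algebra $\g$ of rank $r$ and on a weight $\la$, and its
solutions are recorded as tuples of polynomials $\bs y=(y_1,\dots,y_r)$.
Mukhin and Varchenko \cite{MV3} introduced transformations of such tuples
which change $\la$ by simple reflections. This note is about the relations
among these transformations.

The case $\g=sl_2$ shows the construction. A solution is a polynomial $y$
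which has a polynomial partner $\tilde y$ such that
\[
W(y,x^{\la+1}\tilde y)=x^\la T(x).
\]
Here $W(f,g)=f'g-fg'$, and $T$ is a fixed polynomial. For $\la\notin\Z$ the
partner is unique, and the passage from $(y,\la)$ to $(\tilde y,-\la-2)$ is an
involution. For general $\g$ there is one such involution $\sigma_i$ for each
simple root. If the $\sigma_i$ can be applied to $(\bs y,\la)$ indefinitely in
any order, then $\bs y$ is called super-fertile, and the resulting set of pairs
is called a population.

The main theorem of \cite{MV3}, Corollary 4.12 there, says that for simple $\g$
and strongly non-integral $\la$ the $\sigma_i$ generate a free and transitive
action of the Weyl group on a population. The proof in \cite{MV3} goes through
the types. In type $A$ a population is described by flags in the kernel of a
differential operator. Type $B_2$ is embedded in type $A_3$. The Coxeter
presentation then gives all types but $G_2$, which is embedded in $C_3$.

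We keep the use of the Coxeter presentation and replace everything else. One
has to show that in rank two the loop $\sigma=(\sigma_1\sigma_2)^m$ is the
identity, where $m$ is the order of $s_1s_2$. Instead of computing $\sigma$, we
iterate it and make two observations.
\begin{itemize}
\item The loop acts on the coefficients of $\bs y$ by a unipotent triangular
substitution. Hence $\sigma^N(\bs y,\la)$ depends polynomially on $N$.
\item Each $\sigma_i$ acts on the vector of degrees in $N$ by the reflection
$s_i$. Degrees are never negative, and a finite Weyl group keeps no non-zero
vector inside the positive cone. Hence the degrees in $N$ are zero.
\end{itemize}
The complete proof is Section \ref{proof sec}. It distinguishes no cases, and
it uses no Wronskian identities of higher order, Lie groups, representations
or opers. It also establishes \cite[Conjecture 3.9]{MV3}, which is the
corresponding statement for Kac--Moody algebras.

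Super-fertility is a hypothesis of the main theorem. It is conjectured in
\cite{MV3} to hold for all solutions of the Bethe Ansatz equation, and this is
proved there in types $A$ and $B$. We prove it in all types for strongly
non-integral $\la$. The proof of the main theorem does not depend on this
result. The comparison with the dynamical Weyl group in
\cite[Section 5]{MV3} is a separate question, which we do not consider.

The known uniform approach to populations is through Miura opers for the
Langlands dual group. It is due to Frenkel \cite{F} and to Mukhin and Varchenko
\cite{MV2} for integral weights, and was developed for the quasi-periodic
Gaudin model by Brinson, Sage and Zeitlin \cite{BSZ}. For a $q$-difference
analogue of the $\sigma_i$, Frenkel and Hernandez \cite{FH} proved the braid
relations using $TQ$-relations in rank two, and Zeitlin \cite{Z} gave a uniform
proof using group-valued Wronskians. These methods yield more than the
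relations, namely flag varieties or identities of formal series. Our argument
relies on polynomiality and yields neither.

Some ingredients below are not new. Lemma \ref{basic} is essentially in
\cite{MV3}. The operators \eqref{R} are Yang's $R$-matrices \cite{Y} in the
reflection representation, familiar as intertwiners for graded Hecke algebras
\cite{L}; the little we need about them is checked directly. Section
\ref{fertile sec} adapts the argument with generic descendents and limits from
\cite[Section 3]{MV1}. To our knowledge, the use of the degree in the number of
iterations is new in this subject.

Sections \ref{notation sec} and \ref{pop sec} set up the notation and state the
main theorem, which is proved in Section \ref{proof sec}. Section
\ref{fertile sec} deals with super-fertility, and Section \ref{other sec} with
the quasi-periodic Gaudin and XXX models.

\section{Weyl groups and the Bethe Ansatz equation}\label{notation sec}

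\subsection{Kac--Moody algebras}
Let $\g$ be the Kac--Moody algebra of a symmetrizable generalized Cartan matrix
$(a_{ij})_{i,j=1}^r$. The simple roots $\al_i\in\h^*$ are linearly independent,
so are the simple coroots $\al_i^\vee\in\h$, and $\pr{\al_j}{i}=a_{ij}$. Choose
$\rho\in\h^*$ with $\pr{\rho}{i}=1$ for all $i$. The Weyl group $\W$ is
generated by the reflections $s_i\nu=\nu-\pr{\nu}{i}\al_i$, and its shifted
action is $w\cdot\la=w(\la+\rho)-\rho$.

We use the following textbook facts, see \cite[Sections 3.11, 3.13]{K} and
\cite[Chapter 1]{H}.
\begin{enumerate}
\item[(W1)] The defining relations of $\W$ are $s_i^2=1$ and $(s_is_j)^m=1$,
where $i\ne j$ and $m=2,3,4,6$ for $a_{ij}a_{ji}=0,1,2,3$, respectively. Only
the identity fixes all simple roots.
\item[(W2)] Let $\W$ be finite. Every coroot is conjugate to a simple one, and
$s_i$ permutes the positive coroots other than $\al_i^\vee$. Some $w_0\in\W$
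makes all positive roots negative. A weight $\nu$ which vanishes on no coroot
has trivial stabilizer.
\end{enumerate}
(For complex $\nu$, apply the last statement to
$\operatorname{Re}\nu+t\operatorname{Im}\nu$ with generic real $t$.)

A weight $\la$ is \emph{strongly non-integral} if $\pr{w\cdot\la}{i}\notin\Z$
for all $w\in\W$ and all $i$.

\subsection{The Bethe Ansatz equation}
Fix monic polynomials $T_1,\dots,T_r\in\C[x]$ and a weight $\La$ with
$\pr{\La}{i}=\deg T_i$. In \cite{MV3} one has
$T_i=\prod_s(x-z_s)^{\pr{\La_s}{i}}$, with $z_s\neq0$ and $\La_s$ dominant
integral, and $\La=\sum_s\La_s$.

Polynomials $y_i$ matter only up to non-zero factors, so we take them monic.
For $\bs y=(y_1,\dots,y_r)$ put
\[
Q_i(\bs y)=T_i\prod_{j\ne i}y_j^{-a_{ij}},\qquad l_i=\deg y_i,\qquad
\La_\infty=\La-\sum_j l_j\al_j .
\]
The weight $\La_\infty$ is integral and determines the degrees $l_j$.

The tuple $\bs y$ is \emph{off-diagonal} if, for each $i$, the roots of $y_i$
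are simple, non-zero, and are not roots of $Q_i(\bs y)$. An off-diagonal tuple
\emph{solves the Bethe Ansatz equation} with weight $\la$ if, for each $i$,
\begin{equation}\label{BAE}
\operatorname{Res}_{x=t}\ x^{\pr{\la}{i}}\,Q_i(\bs y)\,y_i^{-2}=0
\qquad\text{at every root $t$ of $y_i$.}
\end{equation}
Written in terms of the roots, this is the system of \cite[Section 2.2]{MV3}.
It will be needed only in Section \ref{fertile sec}.

\section{Populations}\label{pop sec}

\subsection{The reproduction procedure}
For $a\in\C$ define a bilinear operation
\[
W_a(f,g)=-x^{1-a}\,W(f,x^ag)=afg+x(fg'-f'g).
\]
It satisfies
\begin{equation}\label{monomials}
W_a(x^m,x^n)=(a+n-m)\,x^{m+n},\qquad W_{-a}(g,f)=-W_a(f,g).
\end{equation}
Looking at leading terms, we see that for $a\notin\Z$ and non-zero polynomials
$f,g$,
\begin{equation}\label{nonzero}
W_a(f,g)\ne0,\qquad \deg W_a(f,g)=\deg f+\deg g .
\end{equation}

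Let $\la$ be strongly non-integral. A tuple $\bs y$ is \emph{fertile} with
respect to $\la$ if for each $i$ there is a monic polynomial $\tilde y_i$ such
that $W_{\pr{\la+\rho}{i}}(y_i,\tilde y_i)$ is proportional to $Q_i(\bs y)$.
The \emph{descendent} of the pair $p=(\bs y,\la)$ in the direction $i$ is then
\[
\sigma_ip=\big((y_1,\dots,\tilde y_i,\dots,y_r),\ s_i\cdot\la\big).
\]
To the pair $p$ we attach the weight
\[
\xi=\la+\rho+\La_\infty .
\]
None of the numbers $\pr{w\xi}{i}$, $w\in\W$, is an integer.

\begin{lem}\label{basic}
The descendent $\sigma_ip$ is unique, and its descendent in the direction $i$
is $p$. The passage from $p$ to $\sigma_ip$ replaces $\La_\infty$ by
$s_i\La_\infty$ and $\xi$ by $s_i\xi$. Moreover,
\begin{equation}\label{wr}
W_{\pr{\la+\rho}{i}}(y_i,\tilde y_i)=\pr{\xi}{i}\,Q_i(\bs y).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{nonzero}, and the second claim from the second
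formula in \eqref{monomials}. Let $\tilde l_i=\deg\tilde y_i$. Then
$l_i+\tilde l_i=\deg Q_i(\bs y)$, that is, $\tilde l_i-l_i=\pr{\La_\infty}{i}$.
This gives the rule for $\La_\infty$, and hence for $\xi$. The leading
coefficient of the left side of \eqref{wr} is
$\pr{\la+\rho}{i}+\tilde l_i-l_i=\pr{\xi}{i}$.
\end{proof}

\subsection{The main theorem}
The tuple $\bs y$ is \emph{super-fertile} with respect to $\la$ if $(\bs y,\la)$
and all its iterated descendents are fertile. These pairs then form the
\emph{population} $P$ originated at $(\bs y,\la)$. By Lemma \ref{basic}, the
$\sigma_i$ are involutions of $P$, and the group they generate is transitive.

\begin{theorem}\label{main}
Let $\la$ be strongly non-integral, let $\bs y$ be super-fertile with respect
to $\la$, and let $P$ be the population originated at $(\bs y,\la)$. Then
$s_i\mapsto\sigma_i$ defines an isomorphism of $\W$ onto the group of
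permutations of $P$ generated by $\sigma_1,\dots,\sigma_r$.

If $\g$ is a simple Lie algebra, or more generally if $\la+\rho$ has trivial
stabilizer in $\W$, then $\W$ acts on $P$ freely and transitively, and
$(\tilde{\bs y},\tilde\la)\mapsto\tilde\la$ is a bijection $P\to\W\cdot\la$.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof sec}

\subsection{Reproduction is triangular}
For a point $p$ of $P$, write its polynomials as
$y_j=\sum_{k\ge0}c_{jk}\,x^{l_j-k}$, where $c_{j0}=1$ and $c_{jk}=0$ for
$k>l_j$. Collect the $k$-th coefficients into one vector,
\[
c_k(p)=\sum_j c_{jk}\,\al_j,\qquad k\ge1 .
\]

\begin{lem}\label{triangular}
We have
$c_k(\sigma_ip)=R_{ik}(\xi)\,c_k(p)+F\big(c_1(p),\dots,c_{k-1}(p)\big)$, where
\begin{equation}\label{R}
R_{ik}(\xi)\,v=v-\frac{\pr{\xi}{i}}{\pr{\xi}{i}-k}\ \pr{v}{i}\,\al_i ,
\end{equation}
and $F$ is a polynomial map which depends only on $i$, $k$, and the weights
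$\la,\La_\infty$ of $p$.
\end{lem}

\begin{proof}
Put $b=\pr{\xi}{i}$, and let $\tilde c_{ik}$ be the coefficients of
$\tilde y_i$. By \eqref{monomials}, the coefficient of $x^{l_i+\tilde l_i-k}$
on the left of \eqref{wr} is $\sum_{m+n=k}(b+m-n)\,c_{im}\tilde c_{in}$. Hence
\[
(b+k)\,c_{ik}+(b-k)\,\tilde c_{ik}=-b\sum_{j\ne i}a_{ij}\,c_{jk}+\cdots,
\]
where the dots stand for a polynomial in the $c_{jn}$ and $\tilde c_{in}$ with
$n<k$. Equivalently,
\[
(b-k)(\tilde c_{ik}-c_{ik})=-b\,\pr{c_k(p)}{i}+\cdots .
\]
Since $b\notin\Z$, the lemma follows by induction on $k$.
\end{proof}

\subsection{Polynomial sequences are constant}
Call a sequence $p(0),p(1),\dots$ of points of $P$ \emph{polynomial} if the
weights $\la$ and $\La_\infty$ of $p(N)$ do not depend on $N$, and each
$c_k(p(N))$ is a polynomial in $N$. The polynomials $y_j$ of $p(N)$ are then
elements of $\C[x,N]$.

\begin{lem}\label{constant}
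If $\W$ is finite, then every polynomial sequence is constant.
\end{lem}

\begin{proof}
To a polynomial sequence attach the vector $d=\sum_j(\deg_Ny_j)\,\al_j$. By
Lemmas \ref{basic} and \ref{triangular}, the sequence $\sigma_ip(N)$ is again
polynomial, and \eqref{wr} is an identity in $\C[x,N]$. Applying
\eqref{nonzero} to the leading coefficients of $y_i$ and $\tilde y_i$ with
respect to $N$, we get
\[
\deg_Ny_i+\deg_N\tilde y_i=-\sum_{j\ne i}a_{ij}\deg_Ny_j .
\]
This says that the vector attached to $\sigma_ip(N)$ is $s_id$. Therefore every
vector in $\W d$ is attached to some polynomial sequence. In particular, both
$d$ and $w_0d$ are non-negative combinations of simple roots. So $d=0$.
\end{proof}

\subsection{The case of rank two}

\begin{lem}\label{rank two}
Let $r=2$ and $a_{12}a_{21}\le3$, and let $m$ be the order of $s_1s_2$. Then
$\sigma=(\sigma_1\sigma_2)^m$ is the identity on $P$.
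\end{lem}

\begin{proof}
Fix $p\in P$. By Lemma \ref{constant}, it is enough to show that the sequence
$\sigma^Np$ is polynomial. Since $(s_1s_2)^m=1$, all its terms have the same
weights $\la$, $\La_\infty$ and $\xi$. Put $c_k(N)=c_k(\sigma^Np)$. Applying
Lemma \ref{triangular} $2m$ times, we obtain
\begin{equation}\label{loop}
c_k(N+1)=M_k\,c_k(N)+G_k\big(c_1(N),\dots,c_{k-1}(N)\big).
\end{equation}
Here $G_k$ is a polynomial map, and $M_k$ is the product of the operators
$R_{ik}(\eta)$ over the steps $\eta\to s_i\eta$ of the closed path
$\xi\to s_2\xi\to s_1s_2\xi\to\dots\to\xi$. Neither depends on $N$.

Set $\Delta(\eta)=\prod(k+\langle\eta,\beta^\vee\rangle)$, the product over the
positive coroots. It is non-zero for $\eta\in\W\xi$. From \eqref{R} and (W2),
\[
R_{ik}(\eta)\,(\eta-k\rho)=s_i\eta-k\rho,\qquad
\det R_{ik}(\eta)=\frac{k+\pr{\eta}{i}}{k-\pr{\eta}{i}}
=\frac{\Delta(\eta)}{\Delta(s_i\eta)} .
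\]
Going around the closed path, we find that $M_k$ fixes the non-zero vector
$\xi-k\rho$ and that $\det M_k=1$. As $M_k$ acts on a plane, in a suitable
basis it is triangular with ones on the diagonal.

List the two coordinates of $c_1$ in such a basis, then those of $c_2$, and so
on. With the right order inside each pair, \eqref{loop} says that for every
coordinate $u$ the difference $u(N+1)-u(N)$ is a polynomial in the preceding
coordinates. A sequence whose difference is a polynomial in $N$ is itself a
polynomial in $N$. By induction, all coordinates are polynomials in $N$.
\end{proof}

\subsection{The general case}
Let $p\in P$, and let $(s_is_j)^m=1$ be one of the relations in (W1). The maps
$\sigma_i,\sigma_j$ do not change the polynomials $y_n$ with $n\ne i,j$. Absorb
the powers of these polynomials into $T_i$ and $T_j$, and restrict all weights
to the span of $\al_i^\vee,\al_j^\vee$. The orbit of $p$ under
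$\sigma_i,\sigma_j$ then becomes a population of rank two with a strongly
non-integral weight. By Lemma \ref{rank two}, $(\sigma_i\sigma_j)^m$ fixes the
polynomials of $p$. It fixes the weight of $p$ because $(s_is_j)^m=1$. Thus
$s_i\mapsto\sigma_i$ defines a transitive action of $\W$ on $P$, and the map
$P\to\W\cdot\la$ is equivariant.

An element acting trivially on $P$ fixes $\mu=\la+\rho$ and every $s_i\mu$. So
it fixes the non-zero vectors $\mu-s_i\mu=\pr{\mu}{i}\al_i$, and it is the
identity by (W1). This proves the first statement.

If $\mu$ has trivial stabilizer, then the composition of the surjections
$\W\to P\to\W\cdot\la$ is bijective, so both are bijective. For simple $\g$ the
stabilizer is trivial by (W2). Theorem \ref{main} is proved. \qed

\section{Super-fertility}\label{fertile sec}

An off-diagonal fertile tuple solves \eqref{BAE}, since the function in
\eqref{BAE} is then proportional to the derivative of
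$x^{\pr{\la+\rho}{i}}\tilde y_i/y_i$. So the next theorem proves
\cite[Conjecture 3.6]{MV3} for strongly non-integral weights.

\begin{theorem}\label{super}
Let $\la$ be strongly non-integral, and let $T_i(0)\ne0$ for all $i$. Every
off-diagonal solution $\bs y$ of \eqref{BAE} is super-fertile with respect to
$\la$.
\end{theorem}

For integral weights, the argument of \cite{MV1} perturbs a descendent by
varying a constant of integration. Here polynomiality fixes that constant. We
make it free again by putting $x=e^u$ and allowing all entire functions of $u$.

Consider pairs $(\bs f,\mu)$, where $\bs f$ is an $r$-tuple of non-zero entire
functions and $\mu\in\h^*$ plays the role of $\la+\rho$. Write
$\mu_i=\pr{\mu}{i}$. The equation $W_{\mu_i}(f_i,g)=Q_i(\bs f)$ has the
solutions
\begin{equation}\label{integral}
g=e^{-\mu_iu}f_i\int I_i\,du,\qquad I_i=e^{\mu_iu}\,Q_i(\bs f)\,f_i^{-2}.
\end{equation}
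For any entire solution $g$, we call $((f_1,\dots,g,\dots,f_r),s_i\mu)$ a
descendent of $(\bs f,\mu)$. Say that $(\bs f,\mu)$ is \emph{good} if, for each
$i$, the zeros of $f_i$ are simple and are not zeros of $Q_i(\bs f)$, and $I_i$
has no residues. For a good pair all the functions \eqref{integral} are entire.

\begin{lem}\label{good}
For all but countably many constants of integration in \eqref{integral}, the
descendent of a good pair is good.
\end{lem}

\begin{proof}
The function $f_i$ does not vanish at the zeros of $Q_i(\bs f)$. After
excluding countably many constants, neither does $g$. The equation for $g$ then
shows that its zeros are simple. The new $I_i$ has no residues, because the new
$i$-th equation has the entire solution $-f_i$.

For $j\ne i$, the function $I_j$ is multiplied by $\phi^{-a_{ji}}$, where
$\phi=e^{\mu_iu}g/f_i$. Suppose that $a_{ji}\ne0$, and let $t$ be a zero of
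$f_j$. Then $Q_i(\bs f)$ vanishes at $t$. So $\phi$ is holomorphic and non-zero
at $t$, and $d\phi/du=I_i$ vanishes at $t$. Hence the new $I_j$, like the old
one, has at $t$ a pole of order exactly two with zero residue.
\end{proof}

Let $\mathcal C$ be the set of pairs $(\bs f,\mu)$ such that $\bs f$ is a
locally uniform limit of tuples $\bs f^n$ with $(\bs f^n,\mu)$ good.

\begin{lem}\label{limit}
For a pair in $\mathcal C$, all the functions \eqref{integral} are entire, and
all descendents belong to $\mathcal C$.
\end{lem}

\begin{proof}
Choose $u_0$ with $f_i(u_0)\ne0$, and let $g$ be any solution near $u_0$. By
Lemma \ref{good}, for large $n$ the equation for $\bs f^n$ has an entire
solution $g^n$ which gives a good descendent, with $g^n(u_0)\to g(u_0)$. By
\eqref{integral}, the $g^n$ converge uniformly along any path from $u_0$ which
avoids the zeros of $f_i$. In particular they converge uniformly on arbitrarily
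large circles, and so, by the maximum principle, locally uniformly on $\C$. The
limit is an entire function extending $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Consider the pairs $(\bs f,\mu)\in\mathcal C$ in which $\mu\in\W(\la+\rho)$ and
all $f_j$ are polynomials in $x$ with $f_j|_{x=0}\ne0$. This set contains the
good pair $(\bs y,\la+\rho)$ and is stable under rescaling the $f_j$. It
suffices to show that each of its pairs has, in each direction $i$, a
descendent in the same set.

Near $x=0$ write $Q_i(\bs f)f_i^{-2}=\sum_{k\ge0}b_kx^k$, where $b_0\ne0$. Since
$\mu_i\notin\Z$, the function
\[
g=f_i\sum_{k\ge0}\frac{b_k\,x^k}{\mu_i+k}
\]
is a solution which is holomorphic and non-zero at $x=0$. By Lemma \ref{limit}
it extends to an entire function of $u$. The extension has period
$2\pi\sqrt{-1}$, so $g$ is an entire function of $x$. By \eqref{integral}, $g$
grows at most like a power of $|x|$. So $g$ is a polynomial, and the
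corresponding descendent lies in $\mathcal C$ by Lemma \ref{limit}.
\end{proof}

\section{Exponential and difference populations}\label{other sec}

The populations of the quasi-periodic Gaudin and XXX models
\cite[Sections 6, 7]{MV3} are defined as in Section \ref{pop sec}, with the
following changes. The weight $\la+\rho$ is replaced by $\la$, and the shifted
action by the ordinary one. The operation $W_a(f,g)$ is replaced, respectively,
by
\[
afg+fg'-f'g\qquad\text{or}\qquad e^{ah}f(x)\,g(x+h)-f(x+h)\,g(x),
\]
where $h\neq0$ is fixed. In the second case $Q_i$ is formed from the
polynomials $y_j(x+h/2)$. Put $\kappa(a)=a$ in the first case and
$\kappa(a)=e^{ah}-1$ in the second.

\begin{theorem}\label{other}
Theorem \ref{main}, with the changes above, holds for both models and for every
$\la$ such that $\kappa(\pr{w\la}{i})\ne0$ for all $w\in\W$ and all $i$.
\end{theorem}

\begin{proof}
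In both cases $W_{-a}(g,f)$ is a non-zero multiple of $W_a(f,g)$, and
\[
W_a(x^m,x^n)=\kappa(a)\,x^{m+n}+\text{terms of lower degree}.
\]
So \eqref{nonzero} holds when $\kappa(a)\neq0$, and Lemma \ref{basic} holds with
the constant $\kappa(\pr{\la}{i})$ in \eqref{wr}; the weight $\xi$ is not
needed. The comparison of coefficients in Lemma \ref{triangular} now reads
$c_{ik}+\tilde c_{ik}=-\sum_{j\ne i}a_{ij}c_{jk}+\cdots$. Thus $R_{ik}(\xi)$ is
replaced by $s_i$, and $M_k=1$ in \eqref{loop}. The rest of Section
\ref{proof sec} is unchanged.
\end{proof}

This recovers \cite[Theorems 6.7 and 7.9]{MV3}. In the XXX case the condition on
$\kappa$ is not written in \cite{MV3}, but it is needed: if $\g=sl_2$, $T=y=1$
and $e^{h\la}=1$, then every polynomial $x+c$ gives a descendent.

\end{document}
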